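# A short proof of the spread conjecture for every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spread of a graph is the difference between its largest and smallest adjacency eigenvalues. Gregory, Hershkowitz and Kirkland conjectured that the unique $n$-vertex graph of maximum spread is the join of a clique on $\lfloor 2n/3\rfloor$ vertices and an independent set on $\lceil n/3\rceil$ vertices. Breen, Riasanovsky, Tait and Urschel proved this for sufficiently large $n$ by a long computer-assisted argument. We give a short proof by elementary linear algebra that works for every $n$.

## 1. Introduction

Let $G$ be a graph with adjacency matrix $A$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Its *spread* is $s(G)=\lambda_1-\lambda_n$. For $1\le q\le n-1$, let $S_{n,q}=K_{n-q}\vee\overline{K_q}$ be the complete split graph whose independent part has $q$ vertices.

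**Theorem 1.** *For every $n\ge2$ and every graph $G$ on $n$ vertices,*
$$s(G)^2\le\left\lfloor \tfrac43(n^2-n+1)\right\rfloor ,$$
*with equality if and only if $G\cong S_{n,\lceil n/3\rceil}$.*

**Previous work.** Theorem 1 was conjectured by Gregory, Hershkowitz and Kirkland [3]. Breen, Riasanovsky, Tait and Urschel [1] proved it for $n\ge N$, where $N$ is an unspecified constant. They pass to graphons, reduce to a $7\times7$ step function, and split into 17 cases. Fifteen cases are excluded by interval arithmetic on more than a million boxes, and one more by computer algebra. A stability argument, with further computer algebra, then leads back to finite graphs.

Lu and Urschel [5] extended the resulting bound $2n/\sqrt3$ to nonsymmetric matrices with entries in $[0,1]$. Huang and Wei [4] solved the analogous problem for $\lambda_1+\lambda_2$ for all $n\ge5$. The introduction of a recent preprint on weighted spreads [7] still cites the large-$n$ theorem of [1] for the conjecture; I have not seen the rest of that preprint. I know of no proof of the large-$n$ theorem other than [1].

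**What is new.** The proof below uses no graph limits, stability argument or computer calculation, and it removes the assumption that $n$ is large. It occupies Sections 2–4. Its only prerequisites are the spectral theorem, Rayleigh's principle and the Perron–Frobenius theorem. Section 5, which is not needed for Theorem 1, obtains the graphon theorem of [1] by the same method.

The idea is to compare $G$ with a complete split graph whose independent part has the possibly non-integral size $q=1+\lambda_1(\overline G)$. A Perron vector of $\overline G$ defines a probability distribution on the spectrum of $G$ whose first two moments are explicit. Averaging one nonnegative rational function against this distribution gives the key inequality, Proposition 4. The rest is mostly completing squares.

Throughout, $\mathbf 1$ is the all-ones vector, $J=\mathbf 1\mathbf 1^{\mathsf T}$, and $a_+=\max\{a,0\}$.

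## 2. Preliminaries

Put $p=n-q$. The spectrum of $S_{n,q}$ consists of $-1$ with multiplicity $p-1$, $0$ with multiplicity $q-1$, and the two roots of
$$t^2-(p-1)t-pq. \tag{1}$$
One root is positive and the other is at most $-1$. Hence $s(S_{n,q})^2=F(q)$, where for real $q$ we define
$$F(q)=(p-1)^2+4pq=\frac{4(n^2-n+1)-(n+1-3q)^2}{3}. \tag{2}$$
Over the integers, $F$ is maximized only at $m=\lceil n/3\rceil$. At this point $|n+1-3m|\le1$ and $F(m)=\lfloor\frac43(n^2-n+1)\rfloor$. It therefore suffices to show that every graph of maximum spread is a complete split graph. This is clear for $n=2$, so assume $n\ge3$.

A *cograph* is a graph built from single vertices by disjoint unions and complementation. In particular, a join of cographs is a cograph. The first lemma is known, and its proof follows [3, Lemmas 3.4 and 3.5] and [1, Lemma 2.1].

**Lemma 2.** *An $n$-vertex graph $G$ of maximum spread is a connected cograph.*

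*Proof.* Let $x\ge0$ and $z$ be unit eigenvectors for $\lambda_1$ and $\lambda_n$. Since $z^{\mathsf T}Az<0$, the vector $z$ has entries of both signs. By Rayleigh's principle, every graph $H$ on the same vertices satisfies
$$s(H)\ge R(H):=2\sum_{ij\in E(H)}(x_ix_j-z_iz_j),$$
and equality forces $x$ to be an eigenvector of $H$. Since $R(G)=s(G)\ge s(H)$, the graph $G$ maximizes $R$, and $x$ is an eigenvector of every maximizer of $R$.

One maximizer is the graph $G'$ whose edges are the pairs with $x_ix_j\ge z_iz_j$. It is connected, because each vertex with $z_i\ge0$ is adjacent to each vertex with $z_j<0$. Hence $x>0$.

Suppose $x_ix_j=z_iz_j$ for some $i\ne j$. Then $x$ is an eigenvector of both $G'$ and $G'-ij$, and so of the difference of their adjacency matrices. But this difference maps $x$ to a vector with exactly two nonzero entries, which is not a multiple of $x$ since $n\ge3$. So there are no such pairs, and $G=G'$. With $r_i=z_i/x_i$, the edges of $G$ are the pairs with $r_ir_j\le1$.

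Every graph defined by such a rule is a cograph, by induction on its order. If the sets $\{i:r_i\ge0\}$ and $\{i:r_i<0\}$ are both nonempty, the graph is the join of the subgraphs they induce. Otherwise we may assume $0\le r_1\le\dots\le r_k$. Then vertex $1$ is adjacent to all others if $r_1r_k\le1$, and vertex $k$ is isolated if $r_1r_k>1$. ∎

Cographs are known to have no eigenvalue in $(-1,0)$ [2, 6]. We need slightly more.

**Lemma 3.** *Let $A$ be the adjacency matrix of a cograph and let $0<t<1$. Then $A+tI$ is invertible, and $v=(A+tI)^{-1}\mathbf 1$ has positive entries with sum $\sigma>1$.*

*Proof.* The assertion, taken for all $t\in(0,1)$, holds for a single vertex and is preserved by disjoint unions. For the complement, put
$$M=\overline A+(1-t)I=J-(A+tI).$$
If $Ma=0$, then $a=(\mathbf 1^{\mathsf T}a)v$. Summing the entries and using $\sigma\neq1$ gives $\mathbf 1^{\mathsf T}a=0$, so $a=0$. Thus $M$ is invertible. Since $Mv=(\sigma-1)\mathbf 1$, the vector $M^{-1}\mathbf 1=v/(\sigma-1)$ is positive with sum $\sigma/(\sigma-1)>1$. ∎

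## 3. The key inequality

In this section $G$ is a connected cograph that is not complete. Put
$$\lambda=\lambda_1,\qquad \nu=-\lambda_n,\qquad D=\lambda-\nu,\qquad e=\mathbf 1^{\mathsf T}A\mathbf 1 .$$
Let $q=1+\lambda_1(\overline G)$ be the largest eigenvalue of $J-A$, and let $p=n-q$. Since $G$ has a non-edge and no isolated vertex, $q\ge2$ and $p\ge1$. The matrix $A+qI=J+\bigl(qI-(J-A)\bigr)$ is positive semidefinite and $G$ has an edge, so
$$1\le\nu\le q.$$

Choose an eigenvector $y\ge0$ of $J-A$ for $q$, scaled so that $\mathbf 1^{\mathsf T}y=q$. Then
$$Ay=q(\mathbf 1-y), \tag{3}$$
and in particular $0\le y_i\le1$. Define
$$u=p-1-D,\qquad w=\frac{\lambda\nu}{q}-p,\qquad h=\min\Bigl\{1,\sum_i y_i(1-y_i)\Bigr\}.$$
All three vanish for a complete split graph, where $y$ is the indicator vector of the independent part. Since $\nu\le q$, we have $w\le\lambda-p\le q$ and
$$\gamma:=\frac{(\lambda+q)(q-\nu)}q=q-1-u-w\ \ge\ 0. \tag{4}$$
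Finally, since $s(G)^2=D^2+4\lambda\nu$,
$$\delta:=F(q)-s(G)^2=2(p-1)u-u^2-4qw. \tag{5}$$

**Proposition 4.** $\ \delta\ge u^2-\frac12(w_+)^2+2\gamma h$.

*Proof.* Let $v_1,\dots,v_n$ be orthonormal eigenvectors of $A$ for $\lambda_1,\dots,\lambda_n$. By (3),
$$\pi_i:=\frac{(\mathbf 1^{\mathsf T}v_i)(y^{\mathsf T}v_i)}{q}=\frac{(\lambda_i+q)(y^{\mathsf T}v_i)^2}{q^2}\ge0,$$
and $\sum_i\pi_i=\mathbf 1^{\mathsf T}y/q=1$. Choose $i$ with probability $\pi_i$ and set $T=\lambda_i$.

The first expression for $\pi_i$ shows that $\mathbb E f(T)=\mathbf 1^{\mathsf T}f(A)y/q$ for any function $f$ on the spectrum. So (3) gives
$$\mathbb E\,T=p,\qquad \mathbb E\,T^2=e-pq. \tag{6}$$
The second expression shows that $T>-q$ and
$$\mathbb E\,\frac{T}{T+q}=1-\mathbb E\,\frac q{T+q}\ge1-\frac{y^{\mathsf T}y}{q}\ge\frac hq. \tag{7}$$
By Lemma 3, $\mathbb E\,(T+t)^{-1}=y^{\mathsf T}(A+tI)^{-1}\mathbf 1/q>0$ for $0<t<1$. An atom of $T$ at $-1$ would send this expectation to $-\infty$ as $t\uparrow1$. So $T\ne-1$, and taking the limit gives
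$$\mathbb E\,\frac{T}{T+1}=1-\mathbb E\,\frac1{T+1}\le1. \tag{8}$$

Put $\tau=(-1-\lambda_{n-1})_+$ and $\beta=\tau/(q-1)$. Since $1+\tau\le\nu\le q$, we have $0\le\beta\le1$. Consider
$$\Phi(t)=\frac{t}{t+1}\cdot\frac{(\lambda-t)(t+\nu)(t+1+\tau)}{t+q}.$$
Then $\Phi(T)\ge0$. The first factor is nonnegative because $T\notin[-1,0)$. The second is nonnegative because $T>-q$ and every eigenvalue either equals $-\nu$ or lies in $[-1-\tau,\lambda]$.

Expanding $\Phi(t)/t$ in partial fractions gives
$$\Phi(t)=-t^2+(D+q-\tau)t+\beta(\lambda+1)(\nu-1)\frac t{t+1}-(1-\beta)q\gamma\frac t{t+q}.$$
Take expectations and use (6)–(8):
$$e\le 2pq+pD-p\tau+\beta(\lambda+1)(\nu-1)-(1-\beta)\gamma h.$$
The definitions give $(\lambda+1)(\nu-1)=(q-1)(p+w+1)-\gamma$. Substituting this and using $h\le1$, we obtain
$$e\le2pq+pD+\tau(w+1)-\gamma h. \tag{9}$$

On the other hand, $e=\operatorname{tr}(A^2+A)=\sum_i\lambda_i(\lambda_i+1)$, and every term is nonnegative by Lemma 3. Keeping the terms $i=1,\ n-1,\ n$ gives
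$$e\ge\lambda^2+\nu^2+D+\tau(\tau+1). \tag{10}$$
By (9) and (10),
$$\begin{aligned}
s(G)^2=2(\lambda^2+\nu^2)-D^2&\le4pq+2(p-1)D-D^2+2\tau(w-\tau)-2\gamma h\\
&=F(q)-u^2+2\tau(w-\tau)-2\gamma h.
\end{aligned}$$
Since $\tau\ge0$, we have $2\tau(w-\tau)\le\frac12(w_+)^2$, and the proposition follows. ∎

## 4. Proof of Theorem 1

The next lemma controls the one negative term in Proposition 4.

**Lemma 5.** *Let $p,q,u,w,\delta$ be real numbers and let $\varepsilon=(-\delta)_+$. Suppose that*
$$w\le q,\qquad \delta\ge u^2-\tfrac12(w_+)^2,\qquad 4qw\le2p|u|-u^2-\delta,\qquad p\le2q+\sqrt{3\varepsilon}.$$
*Then $w\le|u|$.*

*Proof.* The last two hypotheses give
$$4q(w-|u|)\le2\sqrt{3\varepsilon}\,|u|-u^2+\varepsilon\le4\varepsilon.$$
If $w>|u|$, the first two give $\varepsilon\le\frac12(w^2-u^2)<w(w-|u|)\le q(w-|u|)$, a contradiction. ∎

Now let $G$ have maximum spread. We must show that $G$ is a complete split graph. Since $K_n=S_{n,1}$, we may assume that $G$ is not complete. By Lemma 2, Section 3 applies.

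Since $s(G)^2\ge F(m)$, we have $\delta\le F(q)-F(m)$. Put $d=|q-m|$. Then (2) and $|n+1-3m|\le1$ give
$$(n+1-3q)^2\le1-3\delta\qquad\text{and}\qquad\delta\le2d-3d^2. \tag{11}$$

**Step 1: $w\le|u|$ and $\delta\ge0$.** With $\varepsilon=(-\delta)_+$, the first part of (11) gives
$$p-2q=n-3q\le\sqrt{1+3\varepsilon}-1\le\sqrt{3\varepsilon}.$$
We already know that $w\le q$. The other two hypotheses of Lemma 5 follow from Proposition 4 and from (5) with $p\ge1$. Hence $w\le|u|$, and Proposition 4 yields
$$\delta\ge\tfrac12u^2+2\gamma h\ge0. \tag{12}$$

**Step 2: $\delta\le2h$.** Let $Y$ be a sum of independent Bernoulli variables with means $y_i$. It is integer-valued with mean $q$, so
$$\sum_i y_i(1-y_i)+d^2=\mathbb E(Y-m)^2\ge\mathbb E|Y-m|\ge d.$$
As $d-d^2<1$, this shows that $h\ge d-d^2$. Now (11) gives $\delta\le2h$.

**Step 3: $\delta=0$.** Suppose $\delta>0$. By (11), $\delta\le\frac13$ and $n<3q$. Let $\kappa\in[0,1]$ be any number with $w\le\kappa|u|$. Proposition 4, Step 2 and (4) give
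$$\delta\ge\Bigl(1-\frac{\kappa^2}2\Bigr)u^2+\bigl(q-1-(1+\kappa)|u|\bigr)\delta\ge(q-1)\delta-\frac{(1+\kappa)^2}{4-2\kappa^2}\,\delta^2,$$
where the second inequality comes from completing the square in $|u|$. Dividing by $\delta$ and using $\delta\le\frac13$,
$$q\le2+\frac{(1+\kappa)^2}{12-6\kappa^2}. \tag{13}$$
By Step 1 we may take $\kappa=1$. Then $q\le\frac83$, which contradicts $n<3q$ if $n\ge8$.

Suppose then that $n\le7$. Since $F(q)\ge F(m)+\delta>F(m)$, the number $q$ is not an integer. So $\overline G$ has a vertex of degree at least two, and $q\ge1+\sqrt2>\frac{12}5$. Hence $p-1\le6-q<\frac32q$, and (5) gives $w\le\frac34|u|$. Taking $\kappa=\frac34$ in (13) yields $q\le2+\frac{49}{138}<\frac{12}5$, again a contradiction.

**Step 4: identifying $G$.** Since $\delta=0$, (12) gives $u=0$ and $\gamma h=0$. Then $w=0$ by (5), so $\gamma=q-1>0$ and $h=0$. Thus $y$ is the indicator vector of a set of $q$ vertices. By (3) this set is independent, so $G$ is a spanning subgraph of $S_{n,q}$.

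Because $u=w=0$, the numbers $\lambda$ and $-\nu$ are the roots of (1). Hence $\lambda_1(G)=\lambda_1(S_{n,q})$. Deleting edges from a connected graph strictly decreases its largest eigenvalue, so $G=S_{n,q}$. By (2), $q=\lceil n/3\rceil$. ∎

## 5. The graphon theorem

The same argument proves [1, Theorem 1.3]. Here cographs are not needed.

**Theorem 6.** *Let $W:[0,1]^2\to[0,1]$ be symmetric and measurable, and let $A$ be its integral operator on $L^2[0,1]$. Let $\lambda$ and $-\nu$ be the maximum and minimum of the spectrum of $A$. Then $\lambda+\nu\le2/\sqrt3$. Equality holds if and only if there is a set $U$ of measure $\frac13$ such that, almost everywhere, $W=0$ on $U\times U$ and $W=1$ elsewhere.*

*Proof.* The stated kernel has nonzero eigenvalues $(1\pm\sqrt3)/3$, so it attains the bound. It remains to show that any $W$ with $\lambda+\nu\ge2/\sqrt3$ has this form. Since $\|A\|\le1$, both $\lambda$ and $\nu$ are then positive, and $\lambda,-\nu$ are eigenvalues of the compact operator $A$.

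Let $q\le1$ be the maximum of the spectrum of the operator with kernel $1-W$, and let $p=1-q$. As in Section 3, $q\ge\nu>0$, and there is $y\ge0$ with $\int y=q$ and $Ay=q(1-y)$. Define $D$, $w$ and $\gamma=(\lambda+q)(q-\nu)/q$ as before, so that $w\le q$ and $\gamma\ge0$. Put
$$e=\iint W,\qquad u=p-D,\qquad h=\int y(1-y),\qquad \delta=p^2+4pq-(\lambda+\nu)^2.$$
Then $\gamma=q-u-w$. Since $p^2+4pq=\frac43-\frac13(p-2q)^2$,
$$2pu-u^2-4qw=\delta\le-\tfrac13(p-2q)^2. \tag{14}$$

Define $T$ as before from an orthonormal eigenbasis of $A$. The proofs of (6) and (7) are unchanged. Let $\tau\ge0$ be least such that, after one copy of $-\nu$ is removed, all eigenvalues are at least $-\tau$. Then $\tau\le\nu\le q$, and
$$0\le\frac{(\lambda-T)(T+\nu)(T+\tau)}{T+q}=-T^2+(D+q-\tau)T+\tau(p+w)-\gamma(q-\tau)\frac T{T+q}.$$
Taking expectations gives
$$e\le2pq+pD+\tau w-\gamma(1-\tau/q)h.$$
Also $e\ge\iint W^2\ge\lambda^2+\nu^2+\tau^2$. Combining these as in Proposition 4,
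$$\delta\ge u^2+2\tau(\tau-w)+2\gamma(1-\tau/q)h. \tag{15}$$

By (14) and (15), Lemma 5 applies, so $w\le|u|$. Therefore
$$-\tfrac13(p-2q)^2\ge\delta\ge\tau^2+(|u|-\tau)^2+2\gamma(1-\tau/q)h\ge0.$$
It follows that $q=\frac13$ and $\delta=\tau=u=0$. Then $w=0$ by (14), so $\gamma=q$ and $h=0$. Thus $y$ is the indicator function of a set $U$ of measure $\frac13$, and $Ay=q(1-y)$ forces $W=0$ almost everywhere on $U\times U$. Finally,
$$e\ge\lambda^2+\nu^2=p^2+2pq=1-q^2,$$
so $W=1$ almost everywhere outside $U\times U$. ∎
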